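\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\C{\mathcal{C}}
\def\D{\mathbb{D}}
\def\B{\mathbf}
\def\Diff{\operatorname{Diff}}
\def\Ham{\operatorname{Ham}}
\def\Id{\operatorname{Id}}
\def\Ker{\operatorname{Ker}}
\def\diam{\operatorname{diam}}
\def\vol{\operatorname{vol}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[Quasi-morphisms, $L^p$-metrics and finite covers]{A covering proof of the $L^p$-Lipschitz property of Polterovich and Gambaudo-Ghys quasi-morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenbursky proved that the homogeneous quasi-morphisms on groups of volume-preserving diffeomorphisms which come from the fundamental group of a compact manifold, or from the pure braid groups of the disc, are bounded by a multiple of the $L^p$-norm. We deduce both theorems from one elementary lemma on finite covers, applied to small balls in the manifold and to convex sets in the configuration space. The proof uses no \v{S}varc-Milnor lemma, braid diagrams or compactifications.
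\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The $L^p$-metric}

Throughout, $M$ is a compact connected oriented Riemannian manifold with volume form $\mu$, and $p\geq1$. We write $\Diff_0(M,\mu)$ for the identity component of the group of $\mu$-preserving diffeomorphisms which fix a neighborhood of $\partial M$ pointwise. For a smooth isotopy $\{g_t\}_{t\in[0,1]}$ in this group, and for an element $g$, put
$$
\cL_p\{g_t\}:=\int_0^1\left(\int_M|\dot g_t(x)|^p\mu\right)^{\frac1p}dt,
\qquad
\|g\|_p:=\inf_{g_0=\Id,\ g_1=g}\cL_p\{g_t\}.
$$
The norm $\|\cdot\|_p$ is subadditive, and $\B d_p(g,h):=\|gh^{-1}\|_p$ is the right-invariant $L^p$-metric. Its role in hydrodynamics is explained in \cite{AK}.

\subsection{Quasi-morphisms on $\Diff_0(M,\mu)$}

A real function $\varphi$ on a group is a \emph{quasi-morphism} if its defect
$$D_\varphi:=\sup_{a,b}|\varphi(ab)-\varphi(a)-\varphi(b)|$$
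is finite. It is \emph{homogeneous} if it restricts to a homomorphism on every cyclic subgroup. In that case it is invariant under conjugation and additive on commuting elements. The \emph{homogenization} of $\varphi$ is $\widetilde\varphi(a):=\lim_{k\to\infty}\varphi(a^k)/k$. We are concerned with two families of examples, both obtained by closing up trajectories and averaging.

\subsubsection{Polterovich construction}

Assume that $\pi_1(M,m)$ has trivial center, and let $\widetilde\phi$ be a homogeneous quasi-morphism on it. Join $m$ to each point of $M$ by a measurably chosen shortest path. Given an isotopy $\{g_t\}$ from $\Id$ to $g$, these paths close the trajectory $\{g_t(x)\}$ to a loop $g_x$ based at $m$. The integral
$$\Phi(g):=\int_M\widetilde\phi([g_x])\,\mu$$
does not depend on the isotopy and is a quasi-morphism on $\Diff_0(M,\mu)$. Its homogenization $\widetilde\Phi$ does not depend on the closing paths \cite{P}.

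\subsubsection{Gambaudo-Ghys construction}

Let $\D^2\subset\B C$ be the unit disc and $\cD:=\Diff_0(\D^2,\operatorname{area})$. This group acts on the space $X_n\subset(\D^2)^n$ of $n$-tuples $x=(x_1,\ldots,x_n)$ of distinct points, and it preserves the Lebesgue measure. Fix $z\in X_n$ and a homogeneous quasi-morphism $\widetilde\varphi_n$ on the pure braid group $\B P_n=\pi_1(X_n,z)$. For almost every $x$ the straight segments $[z,x]$ and $[g(x),z]$ lie in $X_n$. They close the trajectory $\{g_t(x)\}$ to a loop, whose class we denote by $\gamma(g;x)$. The integral
$$\Phi_n(g):=\int_{X_n}\widetilde\varphi_n(\gamma(g;x))\,dx$$
does not depend on the isotopy and is a quasi-morphism on $\cD$, see \cite{GG,B1}. Its homogenization is denoted by $\widetilde\Phi_n$.

\subsection{Main results}

We call a homogeneous quasi-morphism $\Psi$ \emph{Lipschitz} with respect to the $L^p$-metric if there is a constant $A$ such that
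\begin{equation}\label{eq:lip}
|\Psi(g)|\leq A\|g\|_p\qquad\text{for all }g.
\end{equation}
Our purpose is to give a short common proof of the following two theorems of Brandenbursky \cite[Theorems 1 and 2]{B2}.

\begin{thm}\label{T:M}
Suppose that $\dim M\geq2$ and that $\pi_1(M,m)$ has trivial center. For every homogeneous quasi-morphism $\widetilde\phi$ on $\pi_1(M,m)$ and every $p\geq1$, the quasi-morphism $\widetilde\Phi\colon\Diff_0(M,\mu)\to\B R$ is Lipschitz with respect to the $L^p$-metric.
\end{thm}

\begin{thm}\label{T:D}
For every homogeneous quasi-morphism $\widetilde\varphi_n$ on $\B P_n$ and every $p\geq1$, the quasi-morphism $\widetilde\Phi_n\colon\cD\to\B R$ is Lipschitz with respect to the $L^p$-metric.
\end{thm}

In both theorems the point is to bound a quasi-morphism on a loop by a length of that loop. In \cite{B2} this is done in two different ways. For Theorem \ref{T:M} the loop is lifted to the universal cover and the \v{S}varc-Milnor lemma is applied. For Theorem \ref{T:D}, in the tradition of Gambaudo-Lagrange \cite{GL} and Benaim-Gambaudo \cite{BG}, one counts the crossings of a braid diagram, reads off a word in the Artin generators, and then compares the word metrics of the full and the pure braid group. The count involves an average over the directions of projection, which is carried out with the co-area formula in \cite[Section 3]{BS}.

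Marcinkowski \cite{M} avoided diagrams in his proof that the $L^p$-diameter is infinite for surfaces, by putting a complete metric on the configuration space. Brandenbursky, Marcinkowski and Shelukhin \cite{BMS} then extended Theorem \ref{T:D} to all compact oriented surfaces. They compactify the configuration space without changing its fundamental group, and apply the \v{S}varc-Milnor lemma to the compactification.

Our observation is that, for the two theorems above, all one needs is a suitable finite cover. The space $X_n$ has one although it is not compact: confining each difference $x_i-x_j$ to a coordinate half-plane cuts out a \emph{convex} set. Thus Lemma \ref{L:cover} below replaces all the tools just listed. For Theorem \ref{T:M}, whose original proof is already short, this removes the universal cover and the appeal to geometric group theory. For Theorem \ref{T:D} it also removes every fact about braid groups.

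\begin{rem*}
The lemma is the classical van Kampen type argument for finite generation of a fundamental group, with the number of factors recorded. Cells in configuration spaces defined by pairwise comparisons of coordinates are familiar in the theory of operads, see Berger \cite{Be}. The angular length, the estimate \eqref{eq:average} of its average, and the homogenization step are taken from \cite{GL,B2,BS}. We prove everything that we use from these papers.
\end{rem*}

Inequality \eqref{eq:lip} is what is proved and applied in \cite{B2}, and it is the form in which the Lipschitz property is stated in \cite[Corollary 1]{BMS} and \cite{B3}. It implies
\begin{equation}\label{eq:two-point}
|\Psi(g)-\Psi(h)|\leq A\,\B d_p(g,h)+D_\Psi .
\end{equation}
The definition of a Lipschitz map recalled in \cite{B2} is the usual one for metric spaces, and read literally it asks for \eqref{eq:two-point} without the term $D_\Psi$. The next statement shows that both theorems would be false under that reading, already for $p=1$. It plays no part in their proofs. We denote the Calabi homomorphism by $\C\colon\cD\to\B R$.

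\begin{prop}\label{P:two-point}
Let $(G,G_0)$ be either $(\cD,\Ker\C)$ or $(\Diff_0(\Sigma,\mu),\Ham(\Sigma))$, where $\Sigma$ is a closed connected oriented surface, and let $1\leq p<2$. If a homogeneous quasi-morphism $\Psi$ satisfies $|\Psi(g)-\Psi(h)|\leq A\,\B d_p(g,h)$ for all $g,h\in G$, then it vanishes on $G_0$. Each of the two constructions above yields quasi-morphisms which do not vanish on $G_0$.
\end{prop}

\subsection{Applications}

We recall how \eqref{eq:lip} gives the embeddings of vector spaces found in \cite{B2}. Let $\{g_{t,j}\}_{t\in\B R}$, $1\leq j\leq N$, be commuting flows, and let $\Psi_1,\ldots,\Psi_N$ be homogeneous quasi-morphisms which satisfy \eqref{eq:lip} and $\Psi_i(g_{t,j})=t\delta_{ij}$. Then
$$
A^{-1}\max_j|v_j|\leq\|g_{v_1,1}\circ\cdots\circ g_{v_N,N}\|_p\leq\sum_j|v_j|\,\cL_p\{g_{t,j}\}_{t\in[0,1]}.
$$
So the flows define a bi-Lipschitz embedding of $\B R^N$. Such flows are constructed in \cite{B2} for every $N$, for instance in $\Ker\C$ and on closed negatively curved manifolds of dimension at least three.

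\section{Proofs}

\begin{lem}\label{L:cover}
Let $X$ be a path-connected space and let $\cU$ be a finite family of non-empty path-connected subsets of $X$. Suppose that whenever $U,V\in\cU$ intersect, every loop in $U\cup V$ is contractible in $X$. Then for every quasi-morphism $\varphi$ on $\pi_1(X,z)$ there is a constant $C$ such that
$$|\varphi([\alpha])|\leq C(k+1)$$
for every loop $\alpha$ based at $z$ which consists of $k$ arcs, each lying in a member of $\cU$.
\end{lem}

\begin{proof}
Add $\{z\}$ to $\cU$; this preserves the hypothesis. Choose a point $z_U$ in each $U\in\cU$ and a path from $z$ to $z_U$, constant if $U=\{z\}$. If $U$ meets $V$, join $z_U$ to $z_V$ inside $U\cup V$ and close up by the chosen paths. By hypothesis the resulting class $s(U,V)\in\pi_1(X,z)$ depends only on $U$ and $V$.

Let the $i$-th arc of $\alpha$ lie in $U_i$, and put $U_0=U_{k+1}=\{z\}$. Insert into the $i$-th arc a detour which runs inside $U_i$ to $z_{U_i}$, continues to $z$ along the chosen path, and returns the same way. This shows that
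$$[\alpha]=s(U_0,U_1)\,s(U_1,U_2)\cdots s(U_k,U_{k+1}).$$
Hence we may take $C=D_\varphi+\max_{U,V}|\varphi(s(U,V))|$.
\end{proof}

To prove either theorem it suffices to find constants $A,B\geq0$ such that $F=\Phi$, respectively $F=\Phi_n$, satisfies
\begin{equation}\label{eq:goal}
|F(g)|\leq A\,\cL_1\{g_t\}+B
\end{equation}
for every $g$ and every isotopy $\{g_t\}$ from $\Id$ to $g$. Indeed, H\"older's inequality then gives $|F(g)|\leq A'\|g\|_p+B$, where $A'=A\vol(M)^{1-1/p}$. Therefore $|F(g^k)|\leq A'k\|g\|_p+B$, and \eqref{eq:lip} follows on dividing by $k$ and letting $k\to\infty$.

\subsection{Proof of Theorem \ref{T:M}}

By the Lebesgue number lemma there is $r>0$ such that every subset of $M$ of diameter at most $8r$ lies in a contractible chart. Cover $M$ by finitely many open balls of radius $r$, and let $\cU$ consist of the concentric open balls of radius $2r$. They are path-connected, and two which intersect lie in a common contractible chart. So Lemma \ref{L:cover} applies.

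Every arc of length at most $r$ lies in a member of $\cU$, so a loop of length $L$ can be cut into at most $L/r+1$ arcs as in the lemma. For the loop $g_x$ this gives
$$
|\widetilde\phi([g_x])|\leq\frac Cr\left(\int_0^1|\dot g_t(x)|\,dt+2\diam(M)\right)+2C.
$$
Integration over $M$ yields \eqref{eq:goal} with $A=C/r$.
\qed

\subsection{Proof of Theorem \ref{T:D}}

Let $\cU$ consist of the non-empty sets of the form
$$\{x\in(\D^2)^n:\ x_i-x_j\in H_{ij}\ \text{ for all }i<j\},$$
where each $H_{ij}$ is one of the four open half-planes in $\B C$ bounded by a coordinate axis. These are finitely many convex subsets of $X_n$. The union of two which intersect is star-shaped. So Lemma \ref{L:cover} applies.

Define the \emph{angular length} of a piecewise smooth path $\alpha$ in $X_n$ by
$$\ell(\alpha):=\sum_{i<j}\int\left|\frac{d}{dt}\arg\bigl(\alpha_i(t)-\alpha_j(t)\bigr)\right|dt.$$
An arc of the unit circle of length less than $\pi/2$ lies in one of the four half-planes. Hence every path with $\ell\leq1$ lies in a member of $\cU$, and a loop $\alpha$ can be cut into at most $\ell(\alpha)+1$ arcs as in the lemma. Along a straight segment in $X_n$ each difference $x_i-x_j$ moves along a segment which misses $0$, so it turns by less than $\pi$. The two closing segments thus have total angular length at most $\pi n(n-1)$, and
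\begin{equation}\label{eq:pointwise}
|\widetilde\varphi_n(\gamma(g;x))|\leq C\bigl(\ell(\{g_t(x)\})+\pi n(n-1)+2\bigr).
\end{equation}
Let $v_t=\dot g_t\circ g_t^{-1}$. Since $|\frac{d}{dt}\arg w|\leq|\dot w|/|w|$ and $g_t$ preserves the measure on $X_n$, we have
\begin{equation}\label{eq:average}
\begin{aligned}
\int_{X_n}\ell(\{g_t(x)\})\,dx
&\leq\sum_{i\neq j}\int_0^1\int_{X_n}\frac{|v_t(x_i)|}{|x_i-x_j|}\,dx\,dt\\
&\leq4\pi^{n-1}n(n-1)\,\cL_1\{g_t\}.
\end{aligned}
\end{equation}
In the last step we integrated first in $x_j$ and used $\int_{|w|\leq2}|w|^{-1}dw=4\pi$. Integration of \eqref{eq:pointwise} over $X_n$ now yields \eqref{eq:goal}.
\qed

\subsection{Proof of Proposition \ref{P:two-point}}

We use Banyaga's theorem that $G_0$ is a simple group \cite{Ba}. The cut-off below is modeled on the one used by Eliashberg and Polterovich \cite{EP} for $L^p$-norms of Hamiltonians. Put
$$\nu(h):=\sup_{g\in G}|\Psi(hg)-\Psi(g)|,\qquad\text{so that}\qquad|\Psi(h)|\leq\nu(h)\leq A\|h\|_p.$$
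The function $\nu$ is symmetric and subadditive, and it is invariant under conjugation because $\Psi$ is. Thus $\rho(g,h):=\nu(gh^{-1})$ is a bi-invariant pseudo-metric and $\{\nu=0\}$ is a normal subgroup. By simplicity, it is enough to find $c\neq\Id$ in $G_0$ with $\nu(c)=0$.

Take area-preserving coordinates $(\xi,\eta)$ on a neighborhood of a small square $Q=[-r,r]^2$ in the interior of the surface. Let $Q_+$ and $Q_-$ be its open upper and lower halves. Choose a function $H$ supported in the interior of $Q$, with Hamiltonian flow $u_t$, such that $u_1$ carries some disc $E\subset Q_+$ into $Q_-$. Choose Hamiltonian diffeomorphisms $a$ and $b$, supported in $E$ and $u_1(E)$ respectively, such that
$$c:=[u_1au_1^{-1},b]\neq\Id.$$
Note that $c\in G_0$.

Let $\chi$ be a smooth function supported in $(-r,r)$ and equal to $1$ near $0$. For $0<\varepsilon<1$ put $K:=\chi(\eta/\varepsilon^2)H$, and let $w_t$ be the flow of $H-K$. This Hamiltonian vanishes near $\{\eta=0\}$, so $w_t$ preserves $Q_+$ and $[w_1aw_1^{-1},b]=\Id$. By bi-invariance, for all $k\geq1$ and $f\in G$,
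$$
\nu(c)\leq4\rho(u_1,w_1)\leq4k\,\rho(u_{1/k},w_{1/k})\leq4Ak\,\|fu_{1/k}w_{1/k}^{-1}f^{-1}\|_p.
$$
The initial velocity of the path $fu_tw_t^{-1}f^{-1}$ is the Hamiltonian vector field of $K\circ f^{-1}$. Letting $k\to\infty$ we obtain
\begin{equation}\label{eq:gradient}
\nu(c)\leq4A\,\|\nabla(K\circ f^{-1})\|_{L^p}.
\end{equation}
The support of $K$ lies in the rectangle $|\xi|\leq r$, $|\eta|\leq r\varepsilon^2$. The Hamiltonian flow $(e^{-t}\xi,e^t\eta)$ keeps this rectangle in $Q$ for $0\leq t\leq\log(1/\varepsilon)$. Cutting off its Hamiltonian outside $Q$, we get $f\in G$ which equals $(\varepsilon\xi,\eta/\varepsilon)$ on the rectangle. Then $K\circ f^{-1}$ equals $\chi(\eta/\varepsilon)H(\xi/\varepsilon,\varepsilon\eta)$ on the square $\varepsilon Q$ and vanishes elsewhere. Its gradient is $O(1/\varepsilon)$, so the right side of \eqref{eq:gradient} is $O(\varepsilon^{2/p-1})$. Since $p<2$, we conclude that $\nu(c)=0$.

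It remains to give the examples. On the disc, for $n\geq3$, the quasi-morphism $\widetilde\Phi_n$ induced by the signature of closed braids does not vanish on $\Ker\C$, see \cite{GG}. For the Polterovich construction let $\Sigma$ have genus two, so that
$$\pi_1(\Sigma,m)=\langle a_1,b_1,a_2,b_2\mid[a_1,b_1]=[a_2,b_2]\rangle.$$
Map this group onto the free group on $s,t$ by $a_i\mapsto s$ and $b_i\mapsto t$. Let $\widetilde\phi$ be the pull-back of the homogenized Brooks quasi-morphism \cite{Br} which counts occurrences of the word $sts^{-1}t^{-1}$ minus occurrences of its inverse. Then $\widetilde\phi(\beta)=1$ for the class $\beta=[a_1,b_1]$ of a separating simple closed curve.

Let $g$ rotate the circles of an annulus around this curve in the direction of $\beta$, by $\omega\geq0$ turns, where $\omega$ is a non-zero bump function of the transverse coordinate. As the curve separates, $g\in\Ham(\Sigma)$. For $x$ in the annulus, $[(g^k)_x]$ equals $\beta^{\lfloor k\omega(x)\rfloor}$ up to left and right factors represented by loops of uniformly bounded length. For all other $x$ it is trivial. Hence $\widetilde\Phi(g)=\int\omega\,\mu>0$.
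\qed

\end{document}
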